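\documentclass[reqno, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Op}{\operatorname{O}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Cl}{\operatorname{cl}}
\newcommand{\s}{\square}
\newcommand{\dm}{\lozenge}
\setlist[enumerate]{font=\normalfont}

\title{Every McKinsey-Tarski algebra has the logic of a topological space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
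We prove that every McKinsey-Tarski algebra (complete interior algebra) embeds into the powerset algebra of a topological space that satisfies exactly the same identities. For $T_0$-algebras the space can be taken Hausdorff. Hence every frame satisfies the same Heyting identities as the frame of opens of some Hausdorff space. It follows that pointfree completeness and topological completeness coincide, both for intermediate logics and for normal extensions of $\sf S4$. For $T_1$-algebras we obtain a space with the same universal theory. In contrast, we construct a $T_{1/2}$-algebra whose quasi-identities are not those of any class of spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A topological space $X$ gives rise to two algebras: the Heyting algebra $\Omega(X)$ of its open sets and the interior algebra $\Pow(X)$ of all its subsets. Each has a pointfree generalization. The first leads to frames, that is, complete Heyting algebras. The second leads to complete interior algebras, whose theory was developed by Bezhanishvili and Raviprakash \cite{BR} under the name of McKinsey-Tarski algebras, or MT-algebras. Both generalizations are proper. For MT-algebras, even local compactness and sobriety together do not guarantee enough points \cite{BMRS}.

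We ask whether this extra generality can be detected by identities. McKinsey and Tarski \cite{MT} embedded every interior algebra into some $\Pow(X)$, so an identity that holds in all spaces holds in all MT-algebras. However, the identities of a particular algebra may be lost under such an embedding, and sometimes this is unavoidable: Gerson \cite{Ger1} showed that Fine's extension of $\sf S4$ \cite{Fine} is not the logic of any class of spaces. The question is whether the loss can always be avoided when the algebra is complete. In logical terms, is the logic of a frame, or of an MT-algebra, always topologically complete?

For intermediate logics, this question goes with Kuznetsov's problem \cite{Kuz} of whether every such logic is topologically complete, and with its variant for frames. Bezhanishvili and Holliday \cite{BH16,BH19} placed the semantics of intuitionistic logic in a hierarchy, in which posets lie strictly below spaces and spaces strictly below frames. They drew attention to the problem of which steps remain strict when one compares the resulting logics rather than the algebras. Above $\sf S4$, spaces do yield more logics than Kripke frames \cite{Ger2}. Atomicity can also matter: a complete Boolean algebra with additional operations may satisfy identities that hold in no nontrivial atomic algebra \cite{DH}. On the other hand, certain topologically incomplete logics have been shown to be incomplete for complete algebras as well, by Litak \cite{Litak} above $\sf S4$, and by Bezhanishvili, Gabelaia, and Jibladze \cite{BGJ} in the bi-Heyting signature.

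We prove that the step from spaces to their pointfree counterparts yields no new logics. Every MT-algebra $M$ embeds into an algebra $\Pow(X)$ with the same identities as $M$ (Theorem~\ref{thm: main}). Every frame $L$ is a Heyting retract of a frame $\Omega(X)$ with the same Heyting identities as $L$ (Theorem~\ref{thm: frames}). Thus the spatial and pointfree versions of Kuznetsov's problem are equivalent for each individual logic, although we do not decide either of them here.

The separation axioms of \cite{BR} govern how far this can be strengthened. If $M$ is a $T_0$-algebra, then $X$ can be taken Hausdorff (Theorem~\ref{thm: Hausdorff}), so the logic of any class of frames is the logic of a single Hausdorff space. If $M$ is a $T_1$-algebra, then there is a $T_1$-space $X$ for which all universal sentences are preserved (Theorem~\ref{thm: universal}). For $T_{1/2}$-algebras, quasi-identities can already detect the lack of points (Theorem~\ref{thm: quasi}).

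The points of $X$ are ultrafilters of $M$, but the topology is not the one used by McKinsey and Tarski. Suppose for simplicity that $M$ is a $T_0$-algebra. Since $M$ is complete, the Stone embedding $a\mapsto\widehat a$ has a Boolean left inverse $\rho$, and we put
\[
\Int S=S\cap\widehat{\Delta\s\rho S},
\]
where $\Delta$ is the Cantor-Bendixson derivative of the frame of open elements. We then show that whatever a term does at a point of $X$ can be reproduced on a nonzero element of $M$. Several ingredients have a history. The operator $\Delta$ is due to Simmons \cite{Simmons}; see also Esakia \cite{Esakia}. The formula for $\Int$ is modeled on the topology defined by a lower density \cite[Ch.~22]{Oxtoby}. Attaching points along ultrafilters without changing the logic is the idea behind Shehtman's ultrabouquets of Kripke frames \cite{Shehtman}. Altering a valuation on a small piece of an algebra is familiar from proofs of the Blok-Esakia theorem \cite{Blok}.

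Here is the plan of the paper. Section~\ref{sec: prelim} fixes terminology. Section~\ref{sec: layers} studies the parts of an MT-algebra on which open and closed elements coincide. Section~\ref{sec: spaces} constructs the space, and Section~\ref{sec: identities} proves the main theorem. Section~\ref{sec: Hausdorff} treats Hausdorff spaces, and Section~\ref{sec: universal} treats universal sentences and quasi-identities. We end with a summary and some open problems.

\section{Preliminaries}\label{sec: prelim}

In this section we collect the facts about MT-algebras that we use. We work in ZFC.

An \emph{interior algebra} is a Boolean algebra with an operation $\s$ such that $\s1=1$, $\s(a\wedge b)=\s a\wedge\s b$, and $\s\s a=\s a\le a$. It is an \emph{MT-algebra} if it is complete. We write $\dm=\neg\s\neg$. The fixpoints of $\s$ are \emph{open} and those of $\dm$ are \emph{closed}. The open elements of an MT-algebra $M$ form a frame $\Op(M)$, in which
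\[
u\to v=\s(\neg u\vee v)=\neg\dm(u\wedge\neg v).
\]
For $u$ open we have $u\wedge\s a=\s(u\wedge a)$ and $u\wedge\dm a=u\wedge\dm(u\wedge a)$. For $e\in M$, the \emph{relativization} $M_e=\{a\in M\mid a\le e\}$ is an MT-algebra with closure $a\mapsto e\wedge\dm a$. Its open elements are the elements $e\wedge u$ with $u\in\Op(M)$.

An element is \emph{locally closed} if it has the form $v\wedge\neg u$ with $u,v$ open. It is \emph{weakly locally closed} if it is the meet of a closed element and a family of open elements. Following \cite{BR}, $M$ is a \emph{$T_0$-algebra}, a \emph{$T_{1/2}$-algebra}, or a \emph{$T_1$-algebra} if each of its elements is a join of weakly locally closed, locally closed, or closed elements, respectively. A frame is \emph{subfit} if $a\nleq b$ implies $a\vee c=1\ne b\vee c$ for some $c$.

\begin{theorem}[{\cite[Thms.~4.2, 6.5, 6.17]{BR}}]\label{thm: BR}
Each frame $L$ is isomorphic to $\Op(M)$ for some $T_{1/2}$-algebra $M$. If $L$ is subfit, then $M$ is a $T_1$-algebra.
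\end{theorem}

\begin{theorem}[{Sikorski \cite[\S33]{Sikorski}}]\label{thm: Sikorski}
A Boolean homomorphism from a subalgebra of a Boolean algebra $A$ into a complete Boolean algebra extends to $A$.
\end{theorem}

By a \emph{homomorphism} of interior algebras we mean a Boolean homomorphism commuting with $\s$, and an \emph{embedding} is a one-to-one homomorphism. These differ from the MT-morphisms of \cite{BR}; in particular, they need not preserve infinite joins. A homomorphism restricts to a Heyting homomorphism between the algebras of open elements.

\emph{Terms} are built from variables by the finitary Boolean operations and $\s$. Every identity is equivalent to one of the form $t=1$. The \emph{logic} of a class of interior algebras consists of the terms $t$ such that $t=1$ holds throughout the class. It is a normal extension of $\sf S4$. In the same way, a class of Heyting algebras determines an intermediate logic (we allow the inconsistent logic). The modal and intermediate logics of a space $X$ are those of $\Pow(X)$ and $\Omega(X)$. A logic is \emph{topologically complete} if it is the logic of a class of spaces.

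Valuations $\nu,\nu'$ in $M$ \emph{agree on} $a\in M$ if $a\wedge\nu(p)=a\wedge\nu'(p)$ for each variable $p$. Since $u\wedge\s a=\s(u\wedge a)$ for open $u$, induction on terms gives:

\begin{lemma}\label{lem: locality}
If $\nu$ and $\nu'$ agree on an open element $u$, then $u\wedge\nu(t)=u\wedge\nu'(t)$ for each term $t$.
\end{lemma}

\section{Layers of an MT-algebra}\label{sec: layers}

In this section we introduce layers and relate them to the Cantor-Bendixson derivative. In a $T_0$-space, the layers are the locally closed discrete subspaces. In an arbitrary space they may contain indistinguishable points, and we also develop a pointfree way to count these. Throughout, $M$ is an MT-algebra.

\begin{definition}
An element $e\in M$ is a \emph{layer} if it is locally closed and each open element of $M_e$ is closed in $M_e$. For $u\in\Op(M)$, let
\[
\Delta u=\s\bigwedge\{w\vee(w\to u)\mid w\in\Op(M)\}.
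\]
\end{definition}

The next lemma is the MT-version of known properties of $\Delta$ (see \cite{Simmons}).

\begin{lemma}\label{lem: Delta}
Let $u,v\in\Op(M)$.
\begin{enumerate}
\item $v\le\Delta u$ iff $v\wedge\neg u$ is a layer. In particular, $\Delta u\wedge\neg u$ is a layer.
\item $u\le\Delta u$ and $\Delta(u\wedge v)=\Delta u\wedge\Delta v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e=v\wedge\neg u$ and $w\in\Op(M)$. Since $v$ is open, the closure of $e\wedge w$ in $M_e$ is
\[
e\wedge\dm(v\wedge w\wedge\neg u)=e\wedge\dm(w\wedge\neg u)=e\wedge\neg(w\to u).
\]
Thus $e\wedge w$ is closed in $M_e$ iff $e\le w\vee(w\to u)$. Since $u\le w\to u$, this is equivalent to $v\le w\vee(w\to u)$. The latter holds for all $w$ iff $v\le\Delta u$.

(2) We have $u\le w\to u$, and the map $u\mapsto w\vee(w\to u)$ preserves binary meets for each $w$.
\end{proof}

\begin{definition}
Let $M_0$ be the set of those $b\in M$ such that $b\wedge e$ is open in $M_e$ for each layer $e$.
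\end{definition}

\begin{lemma}\label{lem: M0}
\leavevmode
\begin{enumerate}
\item $M_0$ contains $\Op(M)$ and is closed under complements and arbitrary joins. Hence it is an MT-algebra with the same open elements as $M$. If $M$ is a $T_0$-algebra, then $M_0=M$.
\item Each element of $M_0$ that lies below a layer is a layer.
\item $\s b=b\wedge\Delta\s b$ for each $b\in M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each layer $e$, the open elements of $M_e$ are closed under joins and under complements in $M_e$. This gives the first claim. It follows that $M_0$ contains all joins of weakly locally closed elements.

(2) Let $e=v\wedge\neg u$ be a layer, with $u,v$ open, and let $b\in M_0$ be below $e$. Then $b=w\wedge v\wedge\neg u$ for some open $w$, and $w\wedge v\le v\le\Delta u$. Now apply Lemma~\ref{lem: Delta}(1).

(3) Put $u=\s b$. Since $e=\Delta u\wedge\neg u$ is a layer, $b\wedge e=w\wedge\neg u$ for some open $w\le\Delta u$. Therefore $b\wedge\Delta u=u\vee(b\wedge e)=u\vee w$. This is an open element between $\s b$ and $b$, so it equals $\s b$.
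\end{proof}

For $a\in M$, let $\exists a$ be the least element of $M_0$ above $a$. Then $\exists$ is a quantifier in the sense of Halmos \cite{Halmos}. It preserves arbitrary joins, and $\exists(a\wedge b)=\exists a\wedge b$ for $b\in M_0$. Since $\dm a\in M_0$, we also have
\begin{equation}\label{eq: exists}
a\le\exists a\le\dm a\qquad\text{and}\qquad\dm\exists a=\dm a.
\end{equation}

\begin{definition}
Let $m\ge1$. An element $b\in M_0$ is \emph{$m$-divisible} if $b=a_1\vee\dots\vee a_m$ for pairwise disjoint $a_i\in M$ with $\exists a_i=b$ for each $i$.
\end{definition}

\begin{lemma}\label{lem: divisible}
For each $m\ge1$ there is $\beta_m\in M_0$ with the following properties.
\begin{enumerate}
\item An element $b\in M_0$ is $m$-divisible iff $b\le\beta_m$.
\item If an ultrafilter $z$ of $M_0$ extends to at least $m$ ultrafilters of $M$, then $\beta_m\in z$.
\end{enumerate}
\end{lemma}

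\begin{proof}
(1) By the properties of $\exists$, the $m$-divisible elements form a downset of $M_0$ that is closed under joins of pairwise disjoint families. Let $\beta_m$ be the join of a maximal pairwise disjoint family of nonzero $m$-divisible elements. Then $\beta_m$ is $m$-divisible. If $b$ is $m$-divisible, then so is $b\wedge\neg\beta_m$, which is therefore $0$.

(2) Let $x_1,\dots,x_m$ be distinct extensions of $z$. Choose pairwise disjoint $a_i\in x_i$ with join $1$, and put $b=\bigwedge_i\exists a_i$. Then $b\in z$, and the elements $a_i\wedge b$ show that $b$ is $m$-divisible.
\end{proof}

\begin{definition}
An element of $M_0$ is \emph{pure} if it is a layer or is disjoint from every layer.
\end{definition}

\begin{remark}\label{rem: pure}
By Lemma~\ref{lem: M0}(2), the pure elements form a downset of $M_0$, and each nonzero element of $M_0$ lies above a nonzero pure element. If $g$ is disjoint from every layer, then each $a\in M$ below $g$ belongs to $M_0$. Thus an ultrafilter $z$ of $M_0$ containing such a $g$ has exactly one extension to $M$, namely $\{a\in M\mid a\wedge g\in z\}$.
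\end{remark}

\section{Spaces associated with an MT-algebra}\label{sec: spaces}

In this section we construct a space $Z$ from $M_0$, and then a space $X$ from $M$ by replacing each point of $Z$ with a set of indistinguishable points. For $T_0$-algebras, and hence for all applications to frames, the second step is trivial.

\begin{definition}
A set $Z$ of ultrafilters of $M_0$ is \emph{admissible} if each $z\in Z$ contains a pure element and each nonzero element of $M_0$ belongs to some $z\in Z$.
\end{definition}

By Remark~\ref{rem: pure}, the set of all ultrafilters of $M_0$ that contain a pure element is admissible. We will need a smaller admissible set in Section~\ref{sec: Hausdorff}, so we fix an arbitrary one, $Z$. For $b\in M_0$ let $\widehat b=\{z\in Z\mid b\in z\}$. The map $b\mapsto\widehat b$ is a Boolean embedding of $M_0$ into $\Pow(Z)$. Since $M_0$ is complete, Theorem~\ref{thm: Sikorski} provides a Boolean homomorphism
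\[
\rho:\Pow(Z)\to M_0\qquad\text{with}\qquad\rho\,\widehat b=b\ \text{ for all }b\in M_0.
\]
We fix $\rho$ and define, for $U\subseteq Z$,
\begin{equation}\label{eq: int}
\Int U=U\cap\widehat{\Delta\s\rho U}.
\end{equation}

\begin{proposition}\label{prop: Z}
The map $\Int$ is the interior operator of a topology on $Z$. For this topology, both $b\mapsto\widehat b$ and $\rho$ are homomorphisms of interior algebras.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: M0}(3),
\[
\rho(\Int U)=\rho U\wedge\Delta\s\rho U=\s\rho U
\qquad\text{and}\qquad
\Int\widehat b=\widehat b\cap\widehat{\Delta\s b}=\widehat{\s b}.
\]
The first equality gives $\s\rho(\Int U)=\s\rho U$, so $\Int\Int U=\Int U$. Clearly $\Int U\subseteq U$. By Lemma~\ref{lem: Delta}(2), $\Int Z=Z$ and $\Int$ preserves binary intersections.
\end{proof}

\begin{lemma}\label{lem: separation}
If $M$ is a $T_0$-algebra, then $Z$ is a $T_0$-space. If $M$ is a $T_1$-algebra, then $Z$ is a $T_1$-space.
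\end{lemma}

\begin{proof}
In both cases $M_0=M$. If $z\in Z$ is not principal, then $\rho\{z\}\le\bigwedge z=0$, so $Z\setminus\{z\}$ is open by \eqref{eq: int}. Otherwise $\{z\}=\widehat a$ for an atom $a$. In a $T_1$-algebra $a$ is closed, so $\{z\}$ is closed. In a $T_0$-algebra $a$ is a meet of open and closed elements. Hence for any other atom $a'$ there is an open $u$ above exactly one of $a,a'$, and $\widehat u$ distinguishes the corresponding points.
\end{proof}

\begin{definition}\label{def: X}
Let $X$ be the set of ultrafilters $x$ of $M$ such that $x\cap M_0\in Z$. Let $\pi:X\to Z$ be the onto map $x\mapsto x\cap M_0$. The open sets of $X$ are the sets $\pi^{-1}U$ with $U$ open in $Z$. For $a\in M$ let $\widetilde a=\{x\in X\mid a\in x\}$.
\end{definition}

The closure of $S\subseteq X$ is then $\pi^{-1}(\Cl\pi[S])$. If $M$ is a $T_0$-algebra, then $X=Z$.

\begin{lemma}\label{lem: embedding}
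The map $a\mapsto\widetilde a$ is an embedding of $M$ into $\Pow(X)$.
\end{lemma}

\begin{proof}
It is a Boolean homomorphism. An ultrafilter $z\in Z$ has an extension containing $a$ iff $a\nleq\neg b$ for all $b\in z$, which holds iff $\exists a\in z$. Thus $\pi[\widetilde a]=\widehat{\exists a}$. In particular, $a\ne0$ implies $\widetilde a\ne\varnothing$. By Proposition~\ref{prop: Z} and \eqref{eq: exists},
\[
\Cl\widetilde a=\pi^{-1}\big(\Cl\widehat{\exists a}\big)=\pi^{-1}\big(\widehat{\dm a}\big)=\widetilde{\dm a}.\qedhere
\]
\end{proof}

We next lift $\rho$ to a subalgebra of $\Pow(X)$ containing any finitely many prescribed sets.

\begin{lemma}\label{lem: h}
Let $S_1,\dots,S_k$ be a partition of $X$, and let $\mathcal A$ consist of the sets $\bigcup_j(S_j\cap\pi^{-1}U_j)$ with $U_1,\dots,U_k\subseteq Z$. Then $\mathcal A$ is an interior subalgebra of $\Pow(X)$, and there is a homomorphism $h:\mathcal A\to M$ such that $h(\pi^{-1}U)=\rho U$ for each $U\subseteq Z$.
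\end{lemma}

\begin{proof}
The set $\mathcal A$ is a Boolean subalgebra containing all open sets, so it is closed under interior. For nonempty $J\subseteq\{1,\dots,k\}$, let $Z_J$ be the set of those $z$ for which $\pi^{-1}(z)$ meets exactly the sets $S_j$ with $j\in J$. The sets $Z_J$ are pairwise disjoint and cover $Z$. By Lemma~\ref{lem: divisible}, $Z_J\subseteq\widehat{\beta_{|J|}}$, so $\rho Z_J$ is $|J|$-divisible. Write $\rho Z_J$ as the join of pairwise disjoint elements $a_{J,j}$, $j\in J$, with $\exists a_{J,j}=\rho Z_J$. Put $a_j=\bigvee\{a_{J,j}\mid J\ni j\}$. Then $a_1,\dots,a_k$ are pairwise disjoint, their join is $1$, and $\exists a_j=\rho(\pi[S_j])$. Define
\[
h\Big(\bigcup_j(S_j\cap\pi^{-1}U_j)\Big)=\bigvee_j(a_j\wedge\rho U_j).
\]
If $S_j\cap\pi^{-1}U=S_j\cap\pi^{-1}U'$, then $\pi[S_j]\cap U=\pi[S_j]\cap U'$. Applying $\rho$ gives $\exists a_j\wedge\rho U=\exists a_j\wedge\rho U'$, and so $a_j\wedge\rho U=a_j\wedge\rho U'$. Thus $h$ is well defined. It is a Boolean homomorphism because the Boolean operations on both sides are computed separately for each $j$. Also, $h(\pi^{-1}U)=\rho U$.

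Since closure preserves finite joins, it remains to consider sets $S=S_j\cap\pi^{-1}U$. For these,
\[
h(\Cl S)=\rho\Cl(\pi[S_j]\cap U)=\dm(\exists a_j\wedge\rho U)=\dm\exists(a_j\wedge\rho U)=\dm h(S).\qedhere
\]
\end{proof}

\section{Identities of MT-algebras and frames}\label{sec: identities}

In this section we prove that $M$ and $\Pow(X)$ satisfy the same identities, and derive the consequences for frames and logics. The homomorphism $h$ is not enough for this, since it may send the set on which an identity fails to $0$. We therefore look for a nonzero element $n\in M$ that can play the role of a given fiber of $\pi$, together with an open element $o$ that plays the role of a punctured neighborhood of the fiber. The clauses about $T_1$-algebras below are needed only in Section~\ref{sec: universal}.

\begin{lemma}\label{lem: locate}
Let $z\in Z$, let $1\le m\le|\pi^{-1}(z)|$ be finite, and let $F\subseteq\Op(M)$ be finite. There are a nonzero $m$-divisible $n\in M_0$ and an open $o$ disjoint from $n$ such that $o\vee n$ is open and, for each $u\in F$,
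\begin{enumerate}[(a)]
\item if $\Delta u\in z$, then $o\le u$;
\item if $\Delta u\notin z$, then $n\le\dm(o\wedge\neg u)$.
\end{enumerate}
If $M$ is a $T_1$-algebra and $b\in z$, then $n$ can be chosen closed and below $b$.
\end{lemma}

\begin{proof}
Let $F^+=\{u\in F\mid\Delta u\in z\}$ and $F^-=F\setminus F^+$. Since $z$ contains a pure element, there are two cases.

\emph{Case 1: $z$ contains a layer $e$.} Write $e=v_0\wedge\neg u_0$ with $u_0,v_0$ open. We claim that for each open $u$,
\[
\Delta u\in z\iff(u_0\to u)\in z.
\]
The forward implication holds because $\Delta u\le u_0\vee(u_0\to u)$ and $u_0\notin z$. Conversely, suppose $(u_0\to u)\in z$ and put $v=v_0\wedge(u_0\to u)\in z$. Then $v\wedge\neg u\le e$, so $v\wedge\neg u$ is a layer by Lemma~\ref{lem: M0}(2). Hence $v\le\Delta u$, proving the claim.

By the claim and Lemma~\ref{lem: divisible}(2), $z$ contains both
\[
w_0=v_0\wedge\bigwedge_{u\in F^+}(u_0\to u)
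\qquad\text{and}\qquad
c=e\wedge w_0\wedge\beta_m\wedge\bigwedge_{u\in F^-}\dm(u_0\wedge\neg u).
\]
Let $n$ be any nonzero element of $M_0$ below $c$. In the $T_1$ case, choose it closed and below $c\wedge b$. Then $n$ is $m$-divisible. Since $n\in M_0$ and $n\le e\wedge w_0$, there is an open $w\le w_0$ with $n=e\wedge w=w\wedge\neg u_0$. Put $o=w\wedge u_0$, so that $o\wedge n=0$ and $o\vee n=w$. For $u\in F^+$ we have $o\le u_0\wedge(u_0\to u)\le u$. For $u\in F^-$ we have $n\le w\wedge\dm(u_0\wedge\neg u)\le\dm(o\wedge\neg u)$.

\emph{Case 2: $z$ contains an element $g$ disjoint from every layer.} Then $m=1$ by Remark~\ref{rem: pure}, and $z$ contains no layer. Since $\Delta u\wedge\neg u$ is a layer, $\Delta u\in z$ iff $u\in z$. Thus $z$ contains both
\[
w=\bigwedge F^+\qquad\text{and}\qquad c=w\wedge\neg\bigvee F^-.
\]
Put $c'=c$, except in the $T_1$ case, where we let $c'$ be a nonzero closed element below $c\wedge g\wedge b$. Either way, $c'$ is closed in $M_w$ and is not a layer. As $c'$ is locally closed, some open element $r$ of $M_{c'}$ is not closed in $M_{c'}$. Therefore
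\[
n=c'\wedge\dm r\wedge\neg r
\]
is nonzero. It is closed in $M_{c'}$, hence in $M_w$, and in the $T_1$ case it is closed in $M$ and below $b$. So $o=w\wedge\neg n$ is open, $o\vee n=w$, and $n\in M_0$. For $u\in F^+$ we have $o\le w\le u$. For $u\in F^-$ we have $r\le c\wedge\neg n\le o\wedge\neg u$, so $n\le\dm r\le\dm(o\wedge\neg u)$.
\end{proof}

Now let $V$ be a valuation of finitely many variables in $\Pow(X)$. Let $S_1,\dots,S_k$ be the atoms of the Boolean algebra generated by the sets $V(p)$, and take $\mathcal A$ and $h$ from Lemma~\ref{lem: h}. Then $\nu=h\circ V$ is a valuation in $M$, and for every term $t$ in these variables we have $V(t)\in\mathcal A$ and $\nu(t)=h(V(t))$.

\begin{lemma}\label{lem: transfer}
Let $\Sigma$ be a finite set of terms in these variables, and let $z\in Z$. Let $x_1,\dots,x_m$ consist of one point from each nonempty set $S_j\cap\pi^{-1}(z)$. There are pairwise disjoint nonzero $n_1,\dots,n_m\in M$, with join $n$, and a valuation $\nu'$ that agrees with $\nu$ on $\neg n$, such that
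\begin{equation}\label{eq: truth}
n\wedge\nu'(t)=\bigvee\{n_i\mid x_i\in V(t)\}\qquad\text{for each }t\in\Sigma.
\end{equation}
If $M$ is a $T_1$-algebra and $b\in z$, then $n$ can be chosen closed and below $b$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is closed under subterms. For $\s t\in\Sigma$ put $u_t=\nu(\s t)$. The open set $V(\s t)$ either contains $\pi^{-1}(z)$ or misses it. We first show that
\begin{equation}\label{eq: criterion}
\pi^{-1}(z)\subseteq V(\s t)\iff x_1,\dots,x_m\in V(t)\ \text{ and }\ \Delta u_t\in z.
\end{equation}
Let $R=\{y\in Z\mid\pi^{-1}(y)\subseteq V(t)\}$. Then $V(\s t)=\pi^{-1}(\Int R)$, so $u_t=\rho(\Int R)=\s\rho R$. By \eqref{eq: int}, $\Int R=R\cap\widehat{\Delta u_t}$. Moreover, $V(t)$ belongs to $\mathcal A$, so it contains or misses each set $S_j\cap\pi^{-1}(z)$. Hence $z\in R$ iff all $x_i$ belong to $V(t)$. This proves \eqref{eq: criterion}.

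Apply Lemma~\ref{lem: locate} to $F=\{u_t\mid\s t\in\Sigma\}$ to obtain $n$ and $o$. Write $n$ as the join of pairwise disjoint $n_1,\dots,n_m$ with $\exists n_i=n$. These are nonzero. Define
\[
\nu'(p)=(\nu(p)\wedge\neg n)\vee\bigvee\{n_i\mid x_i\in V(p)\}.
\]
Since $\nu'$ agrees with $\nu$ on $o$, Lemma~\ref{lem: locality} gives $o\wedge\nu'(t)=o\wedge\nu(t)$ for all $t$.

We prove \eqref{eq: truth} by induction. It holds for variables by definition, and it is preserved by the Boolean operations because the $n_i$ partition $n$. Suppose it holds for $t$, and let $\s t\in\Sigma$. By \eqref{eq: criterion}, it suffices to treat the following three cases.
\begin{itemize}
\item All $x_i$ belong to $V(t)$ and $\Delta u_t\in z$. Then $n\le\nu'(t)$ by the inductive hypothesis. Also $o\le u_t\le\nu(t)$ by (a), so $o\le\nu'(t)$. Since $o\vee n$ is open, $n\le\nu'(\s t)$.
\item Some $x_i$ does not belong to $V(t)$. Then $n_i\le\neg\nu'(t)$, so $n=\exists n_i\le\dm n_i\le\neg\nu'(\s t)$.
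\item $\Delta u_t\notin z$. We have $o\wedge\neg u_t\le\neg\nu'(\s t)$, and the right-hand side is closed. By (b), $n\le\neg\nu'(\s t)$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm: main}
For every MT-algebra $M$ there is a topological space $X$ such that $M$ embeds into $\Pow(X)$ and the two algebras satisfy the same identities. Each space obtained from $M$ as in Definition~\ref{def: X} has these properties.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem: embedding}, $M$ embeds into $\Pow(X)$, so it satisfies the identities of $\Pow(X)$. Suppose $t=1$ fails in $\Pow(X)$, say $x\notin V(t)$. Apply Lemma~\ref{lem: transfer} with $\Sigma=\{t\}$, $z=\pi(x)$, and $x_1=x$. Then $n_1\ne0$ and $n_1\wedge\nu'(t)=0$. Thus $t=1$ fails in $M$.
\end{proof}

\begin{theorem}\label{thm: frames}
For every frame $L$ there is a $T_0$-space $X$ such that $L$ and $\Omega(X)$ satisfy the same Heyting identities and $L$ is a retract of $\Omega(X)$ in the category of Heyting algebras.
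\end{theorem}

\begin{proof}
By Theorem~\ref{thm: BR}, we may assume that $L=\Op(M)$ for a $T_0$-algebra $M$. Then $M_0=M$, and $X=Z$ is a $T_0$-space by Lemma~\ref{lem: separation}. The homomorphisms of Proposition~\ref{prop: Z} restrict to Heyting homomorphisms $L\to\Omega(X)\to L$ whose composite is the identity. A Heyting identity holds in the open elements of an interior algebra iff that algebra satisfies the identity obtained by replacing each variable $p$ with $\s p$ and each implication $s\to t$ with $\s(\neg s\vee t)$. Now apply Theorem~\ref{thm: main}.
\end{proof}

\begin{remark}
A retract of a complete lattice is complete. Thus frames are exactly the Heyting algebras that are retracts of topologies.
\end{remark}

\begin{corollary}\label{cor: logics}
\leavevmode
\begin{enumerate}
\item A normal extension of $\sf S4$ is the logic of a class of MT-algebras iff it is topologically complete.
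\item An intermediate logic is the logic of a class of frames iff it is topologically complete.
\end{enumerate}
\end{corollary}

\begin{proof}
Replace each algebra in the class with a space given by Theorem~\ref{thm: main} or Theorem~\ref{thm: frames}. The converse implications hold because $\Pow(X)$ and $\Omega(X)$ are complete.
\end{proof}

\begin{remark}
Because the theorems provide embeddings, they also apply to consequence from infinitely many premises. If some valuation in a complete algebra for a logic makes all terms in a set $\Gamma$ equal to $1$ and a term $t$ different from $1$, then so does some valuation in a space for that logic.
\end{remark}

\section{\texorpdfstring{$T_0$}{T0}-algebras and Hausdorff spaces}\label{sec: Hausdorff}

In this section we show that for a $T_0$-algebra the space in Theorem~\ref{thm: main} can be taken Hausdorff. We use a Boolean power \cite{Foster} to add many clopen elements without changing the identities, and then choose an admissible set whose members are distinguished by these elements.

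\begin{theorem}\label{thm: Hausdorff}
For every $T_0$-algebra $M$ there is a Hausdorff space $H$ such that $M$ embeds into $\Pow(H)$ and the two algebras satisfy the same identities. Moreover, distinct points of $H$ are separated by clopen sets.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm: main} and Lemma~\ref{lem: separation}, we may assume that $M=\Pow(Y)$ for a $T_0$-space $Y$. We may also assume that $Y$ has at least two points. Let $\kappa>|Y|$ be an infinite regular cardinal. Give $Y^\kappa$ the topology whose basic sets are $[s]=\{\xi\in Y^\kappa\mid s\subseteq\xi\}$, where $s$ is a sequence in $Y$ of length less than $\kappa$. These sets are clopen. Let $B$ be the complete Boolean algebra of regular open subsets of $Y^\kappa$, and let $N=B^Y$. We identify each $b\in B$ with a constant map in $N$, and each $S\subseteq Y$ with its characteristic map.

For $f\in N$ and $S\subseteq Y$, put
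\[
\|f=S\|=\bigwedge_{y\in S}f(y)\wedge\bigwedge_{y\notin S}\neg f(y)\in B.
\]
For $b\in B$ we have $b\le\|f=S\|$ iff $b\wedge f=b\wedge S$. For fixed $f$, the elements $\|f=S\|$ are pairwise disjoint, and their join is $1$. Indeed, given $s$ and $y$, some extension $s'$ of $s$ satisfies $[s']\le f(y)$ or $[s']\le\neg f(y)$. Since $\kappa$ is regular and $|Y|<\kappa$, we can do this for all $y$ in turn, taking unions at limit stages. So every basic set contains a basic set lying below some $\|f=S\|$.

Define
\[
\s f=\bigvee\{\|f=S\|\wedge\Int S\mid S\subseteq Y\},
\]
where $\Int$ is the interior of $Y$. If $b\wedge f=b\wedge S$, then $b\wedge\s f=b\wedge\Int S$. Taking $b=1$ shows that $\Pow(Y)$ is a subalgebra of $N$. By induction on a term $t$, if $b\wedge f_i=b\wedge S_i$ for $i=1,\dots,k$, then
\[
b\wedge t(f_1,\dots,f_k)=b\wedge t(S_1,\dots,S_k).
\]
For fixed $f_1,\dots,f_k$, the elements $b=\bigwedge_i\|f_i=S_i\|$ have join $1$. Hence $N$ and $\Pow(Y)$ satisfy the same identities. In particular, $N$ is an MT-algebra.

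Each $b\in B$ is open in $N$ because $\|b=Y\|=b$, and so each $b\in B$ is clopen. Since $Y$ is a $T_0$-space, each $\{y\}$ is the intersection of a closed set and a family of open sets. Therefore the elements $b\wedge\{y\}$ are weakly locally closed in $N$. Every element of $N$ is a join of these, so $N$ is a $T_0$-algebra and $N_0=N$.

For each $\xi\in Y^\kappa$, choose an ultrafilter $U_\xi$ of $B$ containing all basic sets to which $\xi$ belongs. If $\xi$ is eventually constant with value $y$, let
\[
z_\xi=\{f\in N\mid f(y)\in U_\xi\}.
\]
This is an ultrafilter of $N$, and $z_\xi\cap B=U_\xi$. Let $H$ be the set of those $z_\xi$ that contain a pure element of $N$. To see that $H$ is admissible, let $0\ne f\in N$. By Remark~\ref{rem: pure}, $f$ lies above a nonzero pure element of the form $[s]\wedge\{y\}$. Extend $s$ to $\xi\in Y^\kappa$ by the constant value $y$. Then $[s]\wedge\{y\}\in z_\xi$, so $z_\xi\in H$ and $f\in z_\xi$.

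Give $H$ the topology of Proposition~\ref{prop: Z}. By Theorem~\ref{thm: main}, $N$ embeds into $\Pow(H)$ and has the same identities, so the same holds for $M$. If $z_\xi$ and $z_\eta$ are distinct points of $H$, then $\xi$ and $\eta$ lie in disjoint basic sets. Thus some $b\in B$ belongs to $z_\xi$ but not to $z_\eta$. Since $b$ is clopen in $N$, the set $\widehat b$ is clopen in $H$.
\end{proof}

\begin{corollary}\label{cor: Hausdorff}
For an intermediate logic $\Lambda$, the following are equivalent.
\begin{enumerate}
\item $\Lambda$ is the logic of a class of frames.
\item $\Lambda$ is topologically complete.
\item $\Lambda$ is the logic of a single Hausdorff space.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (1)$\Rightarrow$(3) needs proof. For each formula outside $\Lambda$, choose a frame in the class that refutes it. The product of these frames is a frame with logic $\Lambda$. Apply Theorems~\ref{thm: BR} and~\ref{thm: Hausdorff} to it, and translate identities as in the proof of Theorem~\ref{thm: frames}.
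\end{proof}

\begin{remark}\label{rem: normal}
\leavevmode
\begin{enumerate}
\item The $T_0$ assumption cannot be dropped from Theorem~\ref{thm: Hausdorff}. The two-point indiscrete space satisfies $\dm\s p=\s p$ but not $\s p=p$, while a $T_0$-space satisfying the first identity is discrete.
\item Bezhanishvili, Bezhanishvili, Lucero-Bryan, and van Mill \cite{BBLM} proved that the modal logic of the four-element diamond poset is the logic of a normal space iff there is a measurable cardinal. So Theorem~\ref{thm: Hausdorff} with ``normal Hausdorff'' in place of ``Hausdorff'' would imply the existence of a measurable cardinal.
\end{enumerate}
\end{remark}

\section{Universal sentences and quasi-identities}\label{sec: universal}

In this section we extend Theorem~\ref{thm: main} to all universal first-order sentences when $M$ is a $T_1$-algebra. We then show that for $T_{1/2}$-algebras it does not extend even to \emph{quasi-identities}, that is, universally quantified implications from finitely many equations to an equation.

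\begin{theorem}\label{thm: universal}
For every $T_1$-algebra $M$ there is a $T_1$-space $X$ such that $M$ embeds into $\Pow(X)$ and the two algebras satisfy the same universal sentences.
\end{theorem}

\begin{proof}
Let $X=Z$ be as in Section~\ref{sec: spaces}. It is a $T_1$-space by Lemma~\ref{lem: separation}. Universal sentences pass from $\Pow(X)$ to its subalgebra $M$. For the converse, it suffices to show that if a system
\[
t_0=1,\quad t_1\ne1,\quad\dots,\quad t_r\ne1
\]
has a solution $V$ in $\Pow(X)$, then it has a solution in $M$. The valuation $\nu=h\circ V$ satisfies $\nu(t_0)=1$, so we may assume that $r\ge1$.

Choose distinct $z_1,\dots,z_l\in X$ such that each of $V(t_1),\dots,V(t_r)$ omits one of them, and choose pairwise disjoint $b_j\in z_j$. Apply Lemma~\ref{lem: transfer} to each $z_j$, noting that $m=1$. We obtain a nonzero closed $c_j\le b_j$ and a valuation $\nu_j$ agreeing with $\nu$ on $\neg c_j$ such that, for $0\le i\le r$,
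\[
c_j\le\nu_j(t_i)\ \text{ if }z_j\in V(t_i),\qquad c_j\wedge\nu_j(t_i)=0\ \text{ otherwise}.
\]
In particular, $c_j\le\nu_j(t_0)$. Since $\neg c_j$ is open, Lemma~\ref{lem: locality} gives $\neg c_j\le\nu_j(t_0)$ as well. Thus $\nu_j(t_0)=1$.

Let $\nu^*$ agree with $\nu_j$ on $c_j$ for each $j$, and with $\nu$ on $\neg\bigvee_jc_j$. Then $\nu^*$ agrees with $\nu_j$ on the open element $w_j=\neg\bigvee_{j'\ne j}c_{j'}$. We have $c_j\le w_j$ and $\bigvee_jw_j=1$. By Lemma~\ref{lem: locality}, $\nu^*$ solves the system.
\end{proof}

Combining this with Theorem~\ref{thm: BR} and the translation used for Theorem~\ref{thm: frames} gives:

\begin{corollary}\label{cor: subfit}
Every subfit frame satisfies the same universal sentences in the language of Heyting algebras as $\Omega(X)$ for some $T_1$-space $X$.
\end{corollary}

We now construct the counterexample. It is obtained by inserting an atomless Boolean algebra into a variant of Fine's frame \cite{Fine}.

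\begin{example}\label{ex: main}
Let $W$ be the disjoint union of
\begin{align*}
A&=\{a_n^i\mid n\ge0,\ i=0,1,2\}, & K&=\{s_n\mid n\ge0\},\\
D&=\{d_n^i\mid n\ge2,\ i=0,1\}, & E&=\{e_n\mid n\ge2\},
\end{align*}
with the partial order generated by
\[
a_{n+1}^i<a_n^j\ \ (i\ne j),\qquad s_n<a_n^i,\qquad d_n^i<s_m\ \ (\text{all }m),\qquad e_n<d_n^i,\qquad e_n<e_{n+1}.
\]
Let $B$ be the algebra of regular open subsets of the Cantor space $C=2^\omega$. Put $q_0=C$, $q_1=\varnothing$, and $q_n=\{f\in C\mid f(n)=1\}$ for $n\ge2$. Define $q:A\cup K\to B$ and $r:D\cup E\to B$ by
\[
q(a_n^i)=C,\quad q(s_n)=q_n,\qquad r(d_n^0)=C\setminus q_n,\quad r(d_n^1)=q_n,\quad r(e_n)=C.
\]
Let $M=\Pow(W)\times B$. We identify $S\subseteq W$ with $(S,0)$ and $b\in B$ with $(\varnothing,b)$. Set $\dm(S\vee b)=\dm S\vee\dm b$, where
\[
\dm S={\downarrow}S\vee\bigvee\{q(w)\mid w\in S\cap(A\cup K)\},
\qquad
\dm b=b\vee\{w\in D\cup E\mid r(w)\wedge b\ne0\}.
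\]
This operator preserves finite joins and satisfies $a\le\dm a$. It is idempotent because $q$ is order preserving on the upset $A\cup K$, the set $\{w\in D\cup E\mid r(w)\wedge b\ne0\}$ is a downset, and each point of $D\cup E$ lies below each point of $A\cup K$. So $M$ is an MT-algebra. If $a$ is a singleton of $W$ or an element of $B$, then $\dm a\wedge\neg a$ is closed, so $a$ is locally closed. Thus $M$ is a $T_{1/2}$-algebra.
\end{example}

We name parts of $M$ by terms in three variables $p_0,p_1,p_2$. For $\{i,j,k\}=\{0,1,2\}$ and $n\ge0$, let
\begin{gather*}
\alpha_0^i=\s(p_i\wedge\neg p_j\wedge\neg p_k),\qquad
\alpha_{n+1}^i=\dm\alpha_n^j\wedge\dm\alpha_n^k\wedge\neg\dm\alpha_n^i,\\
\sigma_n=\bigwedge_{i<3}(\dm\alpha_n^i\wedge\neg\dm\alpha_{n+1}^i),\qquad
\gamma=\dm\sigma_0\wedge\neg\sigma_0\wedge\neg\dm\sigma_1,\qquad
\delta=\dm\gamma\wedge\neg\gamma.
\end{gather*}
For $n\ge2$, let
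\begin{gather*}
\delta_n^0=\delta\wedge\neg\dm(\gamma\wedge\dm\sigma_n),\qquad
\delta_n^1=\delta\wedge\neg\dm(\gamma\wedge\neg\dm\sigma_n),\\
\varepsilon_n=\dm\delta_n^0\wedge\dm\delta_n^1\wedge\bigwedge_{2\le m<n}\neg\dm\delta_m^0.
\end{gather*}
Once a valuation is fixed, we use the same symbols for the values of these terms.

\begin{lemma}\label{lem: values}
Under each valuation in the algebra $M$ of Example~\ref{ex: main}, one of the following holds.
\begin{enumerate}
\item $\gamma=0$ and $\varepsilon_n=0$ for all $n\ge2$.
\item $\gamma=C$, $\delta=D\cup E$, and $\varepsilon_n=\{e_n\}$ for all $n\ge2$.
\end{enumerate}
The second alternative holds when $p_i=\{a_0^i\}$ for each $i$.
\end{lemma}

\begin{proof}
If some $\alpha_0^i$ is $0$, then $\sigma_0=0$, so $\gamma=\delta=0$ and (1) holds. Otherwise the $\alpha_0^i$ are three pairwise disjoint nonzero open elements. We have $\dm\{a_0^0,a_0^1,a_0^2\}=1$, so each of them contains exactly one of the three maximal points of $W$. Also $\dm\{a_0^j,a_0^k\}=\neg\{a_0^i\}$, so $\{a_0^i\}$ is the largest open element omitting $a_0^j$ and $a_0^k$. Hence the $\alpha_0^i$ are the three singletons $\{a_0^i\}$ in some order. This case occurs when $p_i=\{a_0^i\}$.

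Permuting the upper indices in $A$ gives an automorphism of $M$, so we may assume that $\alpha_0^i=\{a_0^i\}$. The element $C$, the points of $D\cup E$, the points $s_m$ with $m\ge n$, and the points $a_m^j$ with $m\ge n+2$ all lie below $\dm\{a_n^i\}$ for every $i$. It follows by induction that $\alpha_n^i=\{a_n^i\}$, and then that $\sigma_n=\{s_n\}$. Since
\[
\dm\{s_n\}=(\{s_n\}\cup D\cup E)\vee q_n,
\]
we get $\gamma=C$, $\delta=D\cup E$, and $\gamma\wedge\dm\sigma_n=q_n$. The sets $q_n$ with $n\ge2$ are independent, so $\delta_n^i=\{d_n^i\}$. Finally, $\dm\{d_n^i\}=\{d_n^i,e_2,\dots,e_n\}$ gives $\varepsilon_n=\{e_n\}$.
\end{proof}

\begin{theorem}\label{thm: quasi}
There is a $T_{1/2}$-algebra whose quasi-identities are not the quasi-identities of any class of algebras of the form $\Pow(X)$.
\end{theorem}

\begin{proof}
Let $M$ be as in Example~\ref{ex: main}. Consider the following quasi-identities, where $x,y,z$ are new variables.
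\begin{enumerate}[(Q1)]
\item $\varepsilon_n\le\dm\varepsilon_{n+1}$, for each $n\ge2$.
\item If $z\le\gamma$, $\ \varepsilon_2\le x\le\dm(\delta\wedge\neg\dm z)$, $\ x\wedge y=0$, $\ x\le\dm y$, and $y\le\dm x$, then $z=0$.
\end{enumerate}
By Lemma~\ref{lem: values}, $M$ satisfies (Q1) and does not satisfy the identity $\varepsilon_2=0$.

To see that $M$ satisfies (Q2), suppose the premises hold and $z\ne0$. Then alternative (2) of Lemma~\ref{lem: values} holds, and $z$ is a nonempty open subset of $C$. So $z$ meets both $q_n$ and $C\setminus q_n$ for all large $n$. Hence $\delta\wedge\neg\dm z$ is a finite subset of $D$, and its closure is a finite subset of $D\cup E$. Therefore $x$ and $y$ are disjoint finite subsets of $D\cup E$, with $e_2\in x$, $x\subseteq{\downarrow}y$, and $y\subseteq{\downarrow}x$. Then $x\cup y$ has no maximal point, a contradiction.

It remains to show that if $\Pow(X)$ satisfies (Q1) and (Q2), then it satisfies $\varepsilon_2=0$. Suppose $\varepsilon_2\ne\varnothing$ under some valuation in $\Pow(X)$. Then $\delta\ne\varnothing$, so there is a point $c\in\gamma$. Put
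\[
z=\{c\},\qquad x=\bigcup_{n\text{ even}}\varepsilon_n,\qquad y=\bigcup_{n\text{ odd}}\varepsilon_n.
\]
The $\varepsilon_n$ are pairwise disjoint by their definition, so $x\wedge y=0$. By (Q1), $x\le\dm y$ and $y\le\dm x$. Since $z$ is an atom, for each $n\ge2$ either $z\le\gamma\wedge\dm\sigma_n$ or $z\le\gamma\wedge\neg\dm\sigma_n$. So one of $\delta_n^0,\delta_n^1$ lies below $\delta\wedge\neg\dm z$, and hence $\varepsilon_n\le\dm(\delta\wedge\neg\dm z)$. Thus all premises of (Q2) hold while $z\ne0$, a contradiction.
\end{proof}

\section{Conclusions}

Identities cannot distinguish MT-algebras or frames from topological spaces. Whether stronger first-order sentences can do so depends on separation. For each class of algebras, the table shows which sentences can be matched exactly by a space, and what kind of space can be used.

\begin{center}
\begin{tabular}{llll}
\toprule
\bf Algebras & \bf Sentences & \bf Space & \bf Reference\\
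\midrule
MT-algebras & identities & topological & Theorem~\ref{thm: main}\\
$T_0$-algebras & identities & Hausdorff & Theorem~\ref{thm: Hausdorff}\\
$T_{1/2}$-algebras & quasi-identities & none in general & Theorem~\ref{thm: quasi}\\
$T_1$-algebras & universal sentences & $T_1$ & Theorem~\ref{thm: universal}\\
frames & Heyting identities & Hausdorff & Corollary~\ref{cor: Hausdorff}\\
subfit frames & universal sentences & $T_1$ & Corollary~\ref{cor: subfit}\\
\bottomrule
\end{tabular}
\end{center}

Our arguments leave the following questions unanswered.
\begin{enumerate}
\item Does every $T_0$-algebra have the identities of a Tychonoff space? This lies between Theorem~\ref{thm: Hausdorff} and Remark~\ref{rem: normal}(2).
\item Does every frame have the Heyting quasi-identities of a class of spaces? The proof of Theorem~\ref{thm: quasi} does not decide this, since it uses sets $x$ and $y$ that need not be Boolean combinations of open sets.
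\item Does every complete modal algebra for $\sf K4$, or for weak $\sf K4$, generate the same variety as a complete and atomic one?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BBLM} G.~Bezhanishvili, N.~Bezhanishvili, J.~Lucero-Bryan, and J.~van Mill. Characterizing existence of a measurable cardinal via modal logic. \emph{J. Symb. Log.}, 86:162--177, 2021.

\bibitem{BGJ} G.~Bezhanishvili, D.~Gabelaia, and M.~Jibladze. A negative solution of Kuznetsov's problem for varieties of bi-Heyting algebras. arXiv:2104.05961, 2021.

\bibitem{BH16} G.~Bezhanishvili and W.~H. Holliday. Locales, nuclei, and Dragalin frames. In \emph{Advances in Modal Logic}, vol.~11. College Publications, 2016.

\bibitem{BH19} G.~Bezhanishvili and W.~H. Holliday. A semantic hierarchy for intuitionistic logic. \emph{Indag. Math.}, 30:403--469, 2019.

\bibitem{BMRS} G.~Bezhanishvili, S.~D. Melzer, R.~Raviprakash, and A.~L. Suarez. Local compactness does not always imply spatiality. arXiv:2508.01645, 2025.

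\bibitem{BR} G.~Bezhanishvili and R.~Raviprakash. McKinsey-Tarski algebras: An alternative pointfree approach to topology. arXiv:2306.13715, 2023.

\bibitem{Blok} W.~J. Blok. \emph{Varieties of interior algebras}. PhD thesis, University of Amsterdam, 1976.

\bibitem{DH} Y.~Ding and W.~H. Holliday. Another problem in possible world semantics. In \emph{Advances in Modal Logic}, vol.~13. College Publications, 2020.

\bibitem{Esakia} L.~Esakia. The modalized Heyting calculus: a conservative modal extension of the intuitionistic logic. \emph{J. Appl. Non-Classical Logics}, 16:349--366, 2006.

\bibitem{Fine} K.~Fine. An incomplete logic containing S4. \emph{Theoria}, 40:23--29, 1974.

\bibitem{Foster} A.~L. Foster. Generalized ``Boolean'' theory of universal algebras. I. \emph{Math. Z.}, 58:306--336, 1953.

\bibitem{Ger1} M.~Gerson. The inadequacy of the neighbourhood semantics for modal logic. \emph{J. Symb. Log.}, 40:141--148, 1975.

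\bibitem{Ger2} M.~Gerson. An extension of S4 complete for the neighbourhood semantics but incomplete for the relational semantics. \emph{Studia Logica}, 34:333--342, 1975.

\bibitem{Halmos} P.~R. Halmos. Algebraic logic. I. Monadic Boolean algebras. \emph{Compositio Math.}, 12:217--249, 1956.

\bibitem{Kuz} A.~V. Kuznetsov. On superintuitionistic logics. In \emph{Proceedings of the International Congress of Mathematicians (Vancouver, 1974)}, vol.~1, pages 243--249, 1975.

\bibitem{Litak} T.~Litak. Modal incompleteness revisited. \emph{Studia Logica}, 76:329--342, 2004.

\bibitem{MT} J.~C.~C. McKinsey and A.~Tarski. The algebra of topology. \emph{Ann. of Math.}, 45:141--191, 1944.

\bibitem{Oxtoby} J.~C. Oxtoby. \emph{Measure and category}. Springer, second edition, 1980.

\bibitem{Shehtman} V.~Shehtman. On strong neighbourhood completeness of modal and intermediate propositional logics (Part II). In \emph{JFAK. Essays dedicated to Johan van Benthem on the occasion of his 50th birthday}. ILLC, Amsterdam, 1999.

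\bibitem{Sikorski} R.~Sikorski. \emph{Boolean algebras}. Springer, third edition, 1969.

\bibitem{Simmons} H.~Simmons. An algebraic version of Cantor-Bendixson analysis. In \emph{Categorical aspects of topology and analysis}, Lecture Notes in Math. 915, pages 310--323. Springer, 1982.

\end{thebibliography}

\end{document}
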